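\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fro}[1]{\|#1\|_{\mathrm F}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}

\title[A Dimension-Free Gap for Tight Spherical $5$-Designs]
{A Dimension-Free Gap in the Nonexistence of Tight Spherical $5$-Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
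We prove that under Xu's arithmetic conditions on $m$, a tight spherical $5$-design in dimension $n=(2m+1)^2-2$ does not exist even approximately, with a gap that does not depend on the dimension. There is an absolute constant $c>0$ such that every set $D$ of $n(n+1)$ unit vectors in $\R^n$ satisfies
\[
\sum_{x,y\in D}\bigl(\ip xy^4+\ip xy^5\bigr)\geq\frac{3n(n+1)^2}{n+2}+c .
\]
Xu's theorems amount to the strict inequality with $c=0$. We also show that the squared cosines of any $n(n+1)/2$ lines deviate from $1/(n+2)$ by a total squared error of at least $c$. Both bounds hold in every dimension $n\geq6$ without a tight $5$-design. The proof rounds the Gram matrix to a sign matrix, and then combines integrality with a fourth-moment inequality to recover an exact design.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
\subsection{Tight spherical \texorpdfstring{$5$}{5}-designs}
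Let $\sigma$ be the uniform probability measure on the unit sphere $\mathbb S^{n-1}\subset\R^n$. A \emph{spherical $t$-design} is a finite nonempty subset of $\mathbb S^{n-1}$ over which each polynomial of degree at most $t$ has the same mean as it has under $\sigma$. By the bound of Delsarte, Goethals, and Seidel \cite{DGS}, a spherical $5$-design has at least $2N$ points, where
\[
N=\frac{n(n+1)}2 .
\]
It is \emph{tight} if it has exactly $2N$ points. In that case it consists of the unit vectors on $N$ equiangular lines with squared cosine $1/(n+2)$.

Tight $5$-designs are known for $n=2,3,7,23$. Any further example has dimension $n=(2m+1)^2-2$ with $m\geq3$. Bannai, Munemasa, and Venkov \cite{BMV} excluded $m=3$ and an infinite family beginning with $m=4$. Nebe and Venkov \cite{NV} excluded a larger family, which contains $m=6$. The strongest result for even $m$ is due to Xu \cite[Theorems~1.1 and~1.2]{Xu}. Write $\nu_p$ for the $p$-adic valuation and $M=m(m+1)$. Xu proved that dimension $(2m+1)^2-2$ has no tight $5$-design if the positive integer $m$ satisfies one of the following conditions.
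\begin{enumerate}
\item[(A)] $m\equiv4\pmod6$, $\nu_2(M)\leq5$, and $\nu_p(M)\leq1$ for all primes $p\geq7$ with $p\equiv3\pmod4$.
\item[(B)] $m\equiv0\pmod6$, $\nu_2(M)\leq5$, $\nu_3(M)=1$, and $\nu_p(M)\leq1$ for all primes $p\geq5$ with $p\not\equiv1\pmod{12}$.
\end{enumerate}

These proofs study the integral lattice generated by a rescaled design. An arbitrarily small perturbation of the points destroys that lattice, so the proofs give no information on how close a configuration can come to being a tight design. Compactness gives a positive gap in each excluded dimension, but no control of the gap as $n$ grows.

Two recent works relax the exact problem. Djaljapayan, Liao, and Yu \cite[Theorem~1.1]{DLY} showed that in dimension $n=(2m+1)^2-2$, any system of at least $N-(n+3)/2$ lines with squared cosine exactly $1/(n+2)$ extends to $N$ such lines. This strengthens the nonexistence theorems by relaxing the number of lines, while the angle stays exact. Dillon \cite{Dillon} introduced approximate spherical designs and bounded their size from below, in part by adapting the linear programming method. Those bounds do not use the arithmetic of the dimension.

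\subsection{Our contributions}
We strengthen the conclusion of Xu's theorems from nonexistence to a uniform gap. We measure the error in two ways. For a finite set $D\subset\mathbb S^{n-1}$ with weights $\omega_z\geq0$ of sum $2N$, put
\begin{equation}\label{eq:moments}
M_r=\sum_{z\in D}\omega_z\,z^{\otimes r}-2N\int z^{\otimes r}\,d\sigma(z),
\end{equation}
and define
\[
\err(D,\omega)=\fro{M_4}^2+\fro{M_5}^2
=\sum_{y,z\in D}\omega_y\omega_z\bigl(\ip yz^4+\ip yz^5\bigr)-\frac{3n(n+1)^2}{n+2}.
\]
A set of $2N$ points with unit weights is a tight $5$-design if and only if this error vanishes. For unit vectors $u_1,\ldots,u_N\in\R^n$, define
\[
\varepsilon(u_1,\ldots,u_N)=\sum_{i\neq j}\Bigl(\ip{u_i}{u_j}^2-\frac1{n+2}\Bigr)^2 .
\]

\begin{theorem}\label{thm:gap}
There is an absolute constant $c>0$ with the following property. Let $n=(2m+1)^2-2$, where $m$ satisfies \textup{(A)} or \textup{(B)}. More generally, let $n\geq6$ be any dimension with no tight spherical $5$-design. Then the following assertions hold.
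\begin{enumerate}
\item[(i)] If $D\subset\mathbb S^{n-1}$ has at most $n(n+1)$ points, then $\err(D,\omega)\geq c$ for all nonnegative weights $\omega$ of sum $n(n+1)$.
\item[(ii)] All unit vectors $u_1,\ldots,u_N\in\R^n$ satisfy $\varepsilon(u_1,\ldots,u_N)\geq c$.
\item[(iii)] All unit vectors $u_1,\ldots,u_N\in\R^n$ satisfy
$\displaystyle\max_{i\ne j}\ip{u_i}{u_j}^2\geq\frac1{n+2}+\frac c{n^3}$.
\end{enumerate}
\end{theorem}

Xu's theorems say that $\err(D,\omega)>0$ when $|D|=n(n+1)$ and all weights are $1$. A point of weight $1$ contributes a tensor of norm $1$ to \eqref{eq:moments}. Thus part (i) says that the error is at least a fixed fraction of the contribution of a whole point, however large the dimension is. Part (iii) sharpens the Welch bound \cite{Welch} in these dimensions. Theorem~\ref{thm:gap} follows from Xu's theorems and the next stability theorem.

\begin{theorem}\label{thm:stability}
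There are absolute constants $c_0,C_0>0$ with the following property. Let $n\geq6$, and let $u_1,\ldots,u_N\in\R^n$ be unit vectors with $\varepsilon=\varepsilon(u_1,\ldots,u_N)\leq c_0$. Then there is a tight spherical $5$-design $\{\pm u_1',\ldots,\pm u_N'\}$ in $\R^n$ such that
\[
\sum_{i=1}^N|u_i-u_i'|^2\leq C_0\,\varepsilon .
\]
\end{theorem}

The difficulty lies in making $c_0$ independent of $n$. After rounding, the fourth-moment identity of a design becomes a system of $N^4$ equations between rational numbers of bounded denominator. A direct estimate verifies all of them only when $\varepsilon=O(n^{-4})$. When $\varepsilon$ is a small constant, it verifies only most of them, and the signs of the inner products $\ip{u_i}{u_j}$ are not guaranteed to be those of a design. We show that the equations which do hold are enough to construct a design.

We state the limits of these results. They exclude no new value of $m$, and the classification of tight $5$-designs remains open. The constants are effective, but we do not compute them. We also do not know whether the gap in Theorem~\ref{thm:gap} tends to infinity with $n$. In the general form of part (ii) it cannot grow faster than linearly. Indeed, for $n=4^k\geq16$ there is no tight $5$-design, while $\R^n$ contains $n/2+1$ mutually unbiased orthonormal bases \cite{CCKS}. Any $N$ of their vectors satisfy
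\[
\varepsilon\leq\frac{N(n-1)}{(n+2)^2}+N^2\Bigl(\frac1n-\frac1{n+2}\Bigr)^2\leq\frac n2+1 .
\]

\subsection{Organization}
Section~\ref{sec:preliminaries} contains two lemmas on fourth moments. Section~\ref{sec:sign} attaches a sign matrix to a nearly equiangular system and constructs approximate relations among its columns. Section~\ref{sec:stability} proves Theorem~\ref{thm:stability} by showing that most rows of this matrix lie exactly in one $n$-dimensional space. Section~\ref{sec:gap} deduces Theorem~\ref{thm:gap}.

\section{Preliminaries}\label{sec:preliminaries}
\subsection{Notations}
Throughout, $n\geq6$ and
\[
d=\sqrt{n+2},\qquad \kappa=\frac{n+1}2,\qquad \lambda=\kappa d .
\]
We do not assume that $d$ is an integer. We write $a\lesssim b$ if $a\leq Cb$ for an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Thus
\[
N=\kappa n,\qquad \kappa\asymp d^2\asymp\sqrt N,\qquad \lambda\asymp d^3,\qquad \sqrt N\lesssim\lambda .
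\]

The Euclidean norm of a vector is $|v|$. For a matrix or tensor, $\fro{\cdot}$ is the square root of the sum of the squared entries. The operator norm is $\op{\cdot}$. For $J\subseteq[N]=\{1,\ldots,N\}$, we write $f_J$ for the restriction of a vector $f$ to $J$, and $A_J$ for the matrix formed by the rows of $A$ indexed by $J$. For a real random variable $Y$, put $\|Y\|_p=(\E|Y|^p)^{1/p}$. The indicator of an event $\mathcal A$ is $\one_{\mathcal A}$.

We identify tensors with multilinear forms. A fully symmetric $4$-tensor $F$ on $\R^n$ also acts on the $N$-dimensional space of symmetric $n\times n$ matrices, by $F(B)_{ab}=\sum_{s,t}F_{abst}B_{st}$. The Frobenius norm of this operator is $\fro F$. The tensor
\[
\Omega(v_1,v_2,v_3,v_4)=\ip{v_1}{v_2}\ip{v_3}{v_4}+\ip{v_1}{v_3}\ip{v_2}{v_4}+\ip{v_1}{v_4}\ip{v_2}{v_3}
\]
acts by $\Omega(B)=2B+(\tr B)I_n$.

\subsection{Fourth moments}
The first lemma is a quantitative form of the equivalence between tight $5$-designs and systems of $N$ equiangular lines. The inner product on symmetric matrices in its proof, and the full symmetry of its inverse, are used for exact systems in \cite[Section~3]{DLY}. See also the projection method of Balla \cite{Balla}.

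\begin{lemma}\label{lem:tensor}
Let $y_1,\ldots,y_N\in\R^n$. Put $F=\sum_iy_i^{\otimes4}-\kappa\Omega$, and define $H\in\R^{N\times N}$ by
\[
H_{ij}=\frac1{n+1}\Bigl(\ip{y_i}{y_j}^2-\frac{|y_i|^2|y_j|^2}{n+2}\Bigr).
\]
\begin{enumerate}
\item[(i)] We have $\fro F\leq6(n+1)\fro{H-I_N}$.
\item[(ii)] If $F=0$, then $|y_i|^2=d$ for all $i$, $\ip{y_i}{y_j}=\pm1$ for $i\neq j$, and the vectors $\pm y_i/\sqrt d$ form a tight spherical $5$-design.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $K=\kappa\Omega$ is positive definite, and
\[
K^{-1}(B)=\frac1{n+1}\Bigl(B-\frac{\tr B}{n+2}I_n\Bigr).
\]
Let $Q$ be the $N\times N$ matrix whose columns are the coordinates of $K^{-1/2}(y_iy_i\T)$ in an orthonormal basis of the symmetric matrices. Then $Q\T Q=H$ and $QQ\T=I_N+K^{-1/2}FK^{-1/2}$. Since $Q$ is square, these matrices have the same eigenvalues. Hence
\begin{equation}\label{eq:square}
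\fro{K^{-1/2}FK^{-1/2}}=\fro{H-I_N}.
\end{equation}

(i) Let $\pi$ be the orthogonal projection onto the traceless matrices, and put $F_0=\pi F\pi$. On traceless matrices $K$ is multiplication by $n+1$, so \eqref{eq:square} gives $\fro{F_0}\leq(n+1)\fro{H-I_N}$. With $R=F(I_n)$, we have
\begin{equation}\label{eq:traceless}
F_0=F-\frac1n\bigl(I_n\otimes R+R\otimes I_n\bigr)+\frac{\tr R}{n^2}\,I_n\otimes I_n .
\end{equation}
Contract the second and fourth indices. Because $F$ is fully symmetric, the right side becomes $(1-\frac2n)R+n^{-2}(\tr R)I_n$. Pairing this matrix with $R$ shows that its norm is at least $\frac23\fro R$. By Cauchy--Schwarz, the contraction of $F_0$ has norm at most $\sqrt n\fro{F_0}$. Thus $\fro R\leq\frac32\sqrt n\fro{F_0}$. Now \eqref{eq:traceless} gives $\fro F\leq\fro{F_0}+3\fro R/\sqrt n\leq6\fro{F_0}$.

(ii) By \eqref{eq:square}, we have $H=I_N$. The diagonal entries give $|y_i|^4=n+2$, and the other entries then give $\ip{y_i}{y_j}^2=1$. So the $2N$ unit vectors $\pm y_i/\sqrt d$ are distinct. Their mean fourth tensor power is $\Omega/(n(n+2))=\int z^{\otimes4}\,d\sigma$. The second moments follow by contraction, and the odd moments vanish.
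\end{proof}

The next lemma is the standard tensorization of a fourth-moment inequality, which goes back to Bonami \cite{Bonami}. We include the short proof.

\begin{lemma}\label{lem:hyper}
Let $\xi$ be a bounded random vector in $\R^n$ such that
\begin{equation}\label{eq:kurtosis}
\E\ip\xi a^4\leq4\bigl(\E\ip\xi a^2\bigr)^2\qquad\text{for all }a\in\R^n.
\end{equation}
Let $\xi_1,\ldots,\xi_r$ be independent copies of $\xi$, let $T$ be an $r$-linear form, and put $Y=T(\xi_1,\ldots,\xi_r)$. Then every event $\mathcal A$ satisfies
\[
\|\one_{\mathcal A}Y\|_2\leq2^{r/2}\,\Prob(\mathcal A)^{1/4}\,\|Y\|_2 .
\]
\end{lemma}
\begin{proof}
By H\"older's inequality it suffices to show that $(\E Y^4)^{1/2}\leq2^r\,\E Y^2$. This is clear for $r=0$. For $r\geq1$, let $\E_r$ average over $\xi_r$, and let $\E'$ average over the other variables. Applying \eqref{eq:kurtosis}, Minkowski's inequality, and the induction hypothesis in turn gives
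\[
(\E'\E_rY^4)^{1/2}\leq2\bigl(\E'(\E_rY^2)^2\bigr)^{1/2}
\leq2\,\E_r\bigl[(\E'Y^4)^{1/2}\bigr]\leq2^r\,\E Y^2.\qedhere
\]
\end{proof}

\section{The sign matrix of a nearly equiangular system}\label{sec:sign}

In this section and the next, $u_1,\ldots,u_N\in\R^n$ are unit vectors, and $\varepsilon=\varepsilon(u_1,\ldots,u_N)$ is smaller than a suitable absolute constant. We decrease this constant finitely many times. Put $x_i=\sqrt d\,u_i$. Let $X$ be the $N\times n$ matrix with rows $x_i\T$, and let $G=XX\T=(g_{ij})$. Define $\Delta_{ij}=g_{ij}^2-1$ for $i\ne j$, and $\Delta_{ii}=0$. Then
\begin{equation}\label{eq:Delta}
g_{ii}=d,\qquad |g_{ij}|\leq d,\qquad \fro\Delta=d^2\sqrt\varepsilon .
\end{equation}
In expectations, probabilities, and the norms $\|\cdot\|_2$, the indices $i,j,k,l$ are independent and uniform in $[N]$. We write $\tau=(j,k,l)$. For $v\in\R^N$, put
\[
T_v(\tau)=\sum_{p=1}^Nv_p\,g_{jp}g_{kp}g_{lp}.
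\]
This is the value at $(x_j,x_k,x_l)$ of the trilinear form $\sum_pv_px_p^{\otimes3}$.

\begin{lemma}\label{lem:moments}
Put $F=\sum_px_p^{\otimes4}-\kappa\Omega$. The following assertions hold.
\begin{enumerate}
\item[(i)] The eigenvalues of $X\T X$ lie in $[\lambda/2,2\lambda]$. In particular, every eigenvalue of $\Sigma=\E\,x_ix_i\T$ is $\asymp1/d$.
\item[(ii)] The random vector $x_i$ satisfies \eqref{eq:kurtosis}. In particular, for every $f$ in the column space of $X$ and every $J'\subseteq[N]$,
\begin{equation}\label{eq:spread-X}
|f_{J'}|\leq\sqrt2\,\bigl(|J'|/N\bigr)^{1/4}|f| .
\end{equation}
\item[(iii)] We have $\|F(x_i,x_j,x_k,x_l)\|_2\lesssim\sqrt\varepsilon$, and $\|T_v\|_2\asymp|v|$ for all $v\in\R^N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the vectors $x_p$, the matrix in Lemma~\ref{lem:tensor} is $H=I_N+\Delta/(n+1)$. Hence $\fro F\leq6d^2\sqrt\varepsilon$.

(i) We have $F(I_n)=d(X\T X-\lambda I_n)$. Therefore
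\begin{equation}\label{eq:frame}
\op{X\T X-\lambda I_n}\leq\frac{\sqrt n}d\fro F\lesssim\sqrt\varepsilon\,\lambda .
\end{equation}
The assertion follows, because $\Sigma=X\T X/N$ and $\lambda/N=d/n$.

(ii) Let $|a|=1$. The definition of $F$ and \eqref{eq:frame} give
\[
\E\ip{x_i}a^4\leq\frac{3\kappa+\fro F}N=\frac{3+O(\sqrt\varepsilon)}n,
\qquad
\bigl(\E\ip{x_i}a^2\bigr)^2=\frac{d^2}{n^2}\bigl(1+O(\sqrt\varepsilon)\bigr).
\]
Since $d^2>n$, this proves \eqref{eq:kurtosis}. Inequality \eqref{eq:spread-X} is Lemma~\ref{lem:hyper} with $r=1$.

(iii) The mean square of an $r$-linear form $T$ at independent copies of $x_i$ is $\ip T{\Sigma^{\otimes r}T}$. For $r\leq4$ this is $\asymp d^{-r}\fro T^2$ by (i). Taking $T=F$ gives the first assertion. Taking $T=\sum_pv_px_p^{\otimes3}$ gives $\|T_v\|_2^2\asymp d^{-3}\sum_{p,s}v_pv_sg_{ps}^3$. Now
\[
(g_{ps}^3)_{p,s}=(d^3-d)I_N+G+(g_{ps}\Delta_{ps})_{p,s}.
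\]
The matrix $G$ is positive semidefinite with $\op G\leq2\lambda\leq d^3$. By \eqref{eq:Delta}, the last matrix has operator norm at most $d^3\sqrt\varepsilon$. So all eigenvalues of $(g_{ps}^3)$ are $\asymp d^3$.
\end{proof}

Let $S$ be the symmetric matrix with zero diagonal such that, for $i\neq j$, we have $S_{ij}=1$ if $g_{ij}\geq0$ and $S_{ij}=-1$ otherwise. For a real number $b$, put
\[
A=S+bI_N,\qquad E=A-G .
\]
Let $a_i\in\R^N$ be the $i$th row of $A$. Define $w_\tau\in\R^N$ by the requirement that
\begin{equation}\label{eq:w}
\ip v{w_\tau}=\sum_{p=1}^Nv_pA_{jp}A_{kp}A_{lp}-\kappa\bigl(v_jA_{kl}+v_kA_{jl}+v_lA_{jk}\bigr)
\end{equation}
for all $v\in\R^N$. If $\varepsilon=0$ and $b=d$, then $A=G$, and the fourth-moment identity says that $Aw_\tau=0$ for all $\tau$. The next lemma shows that in general the $w_\tau$ are approximate relations.

\begin{lemma}\label{lem:relations}
Suppose that $\eta=\sqrt\varepsilon+|b-d|$ is at most $1$. The following assertions hold.
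\begin{enumerate}
\item[(i)] We have $\fro E\lesssim\eta\sqrt N$.
\item[(ii)] For every $v\in\R^N$, we have $\|\ip v{w_\tau}\|_2\lesssim|v|$ and
\[
\bigl\|\ip v{w_\tau}-T_v(\tau)+\kappa(v_jg_{kl}+v_kg_{jl}+v_lg_{jk})\bigr\|_2\lesssim\eta|v| .
\]
\item[(iii)] We have $\|\ip{a_i}{w_\tau}\|_2\lesssim\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $i\neq j$ we have $|E_{ij}|=\bigl|1-|g_{ij}|\bigr|\leq|\Delta_{ij}|$. Hence $\fro E^2\leq d^4\varepsilon+N(b-d)^2\lesssim\eta^2N$.

(ii) For fixed $p$, put $e_p=\|E_{jp}\|_2$. Then $\sum_pe_p^2=\fro E^2/N\lesssim\eta^2$. Also $\|g_{jp}\|_2^2=x_p\T\Sigma x_p\lesssim1$, and hence $\|A_{jp}\|_2\lesssim1$. Let each of $B,B',B''$ be $A$ or $G$. Replacing one factor at a time and using the independence of $j,k,l$, we get
\[
\|B_{jp}B'_{kp}B''_{lp}-g_{jp}g_{kp}g_{lp}\|_2\lesssim e_p .
\]
Multiply by $|v_p|$, sum over $p$, and apply Cauchy--Schwarz. Together with Lemma~\ref{lem:moments}~(iii), this gives
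\begin{equation}\label{eq:mixed}
\Bigl\|\sum_pv_pB_{jp}B'_{kp}B''_{lp}-T_v(\tau)\Bigr\|_2\lesssim\eta|v|,
\qquad
\Bigl\|\sum_pv_pB_{jp}B'_{kp}B''_{lp}\Bigr\|_2\lesssim|v| .
\end{equation}
Moreover,
\begin{equation}\label{eq:entries}
\|g_{kl}\|_2\lesssim1,\qquad\|A_{kl}\|_2\lesssim1,\qquad
\kappa\|E_{kl}\|_2=\frac{\kappa\fro E}N\lesssim\eta ,
\end{equation}
and $\kappa\|v_j\|_2=\kappa|v|/\sqrt N\lesssim|v|$. By independence, $\|\kappa v_jA_{kl}\|_2\lesssim|v|$ and $\|\kappa v_jE_{kl}\|_2\lesssim\eta|v|$. Both assertions now follow from \eqref{eq:w} and \eqref{eq:mixed}.

(iii) By \eqref{eq:w}, the difference $\ip{a_i}{w_\tau}-F(x_i,x_j,x_k,x_l)$ is the sum of
\begin{equation}\label{eq:telescope}
\sum_p\bigl(E_{ip}A_{jp}A_{kp}A_{lp}+g_{ip}E_{jp}A_{kp}A_{lp}
+g_{ip}g_{jp}E_{kp}A_{lp}+g_{ip}g_{jp}g_{kp}E_{lp}\bigr)
\end{equation}
and three terms of the form $\kappa(g_{ij}g_{kl}-A_{ij}A_{kl})$. These three terms have $L^2$ norm $\lesssim\eta$ by \eqref{eq:entries}. In each of the four sums in \eqref{eq:telescope}, fix the random index that occurs in $E$, and apply \eqref{eq:mixed} with $v$ equal to that row of $E$. Averaging over the row shows that the mean square of the sum is $\lesssim\fro E^2/N\lesssim\eta^2$. Lemma~\ref{lem:moments}~(iii) completes the proof.
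\end{proof}

For the dimensions in (A) and (B), the number $d$ is an integer and we can take $b=d$. The next lemma handles the other dimensions.

\begin{lemma}\label{lem:diagonal}
There is $b\in\frac18\Z$ with $|b-d|\lesssim\sqrt\varepsilon$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:relations} with $b=d$. Suppose that $i,j,k,l$ are distinct and that $S$ takes the same value $s=\pm1$ on all six pairs among them. Then \eqref{eq:w} gives $\ip{a_i}{w_\tau}\in4sd+\frac12\Z$. By Ramsey's theorem, any $20$ indices contain four indices of this kind. Since $N\geq21$, averaging over the sets of $20$ indices shows that this event has probability at least $\frac12\binom{20}4^{-1}$. Lemma~\ref{lem:relations}~(iii) therefore gives $\dist(4d,\frac12\Z)\lesssim\sqrt\varepsilon$.
\end{proof}

From now on $b$ is as in Lemma~\ref{lem:diagonal}, so that Lemma~\ref{lem:relations} applies with $\eta\lesssim\sqrt\varepsilon$. Put $q=8^4$. The entries of $A$ lie in $\frac18\Z$, and $\kappa\in\frac12\Z$. Hence
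\begin{equation}\label{eq:integral}
\ip{a_i}{w_\tau}\in\tfrac1q\Z\qquad\text{for all }i\text{ and }\tau .
\end{equation}
Lemma~\ref{lem:relations}~(iii) and Markov's inequality then give
\begin{equation}\label{eq:sparse}
\Prob\bigl(\ip{a_i}{w_\tau}\neq0\bigr)\lesssim\varepsilon .
\end{equation}

The last lemma of this section shows that the relations $w_\tau$ detect every short vector that is almost orthogonal to the columns of $G$. It does so even modulo $\frac1q\Z$, and even after a small proportion of the relations is discarded. The underlying principle is that a fourth-moment inequality prevents a nonzero integer-valued variable from being small in mean square. For linear forms, this principle is familiar from Venkov's lower bound on the minimum of the dual of a strongly perfect lattice \cite{Venkov}.

\begin{lemma}\label{lem:test}
There is an absolute constant $\delta\in(0,1)$ with the following property. Let $\mathcal T\subseteq[N]^3$ and $v\in\R^N$ satisfy
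\[
\Prob(\tau\notin\mathcal T)\leq\delta,\qquad |v|\leq\delta,\qquad |Gv|\leq\delta\lambda|v| .
\]
Then
\[
\E\Bigl[\one_{\mathcal T}\,\dist\bigl(\ip v{w_\tau},\tfrac1q\Z\bigr)^2\Bigr]\gtrsim|v|^2 .
\]
\end{lemma}
\begin{proof}
We may assume that $v\ne0$. The implied constants in this proof do not depend on $\delta$. Put $Y=\ip v{w_\tau}$. For fixed $p$, we have $\E[v_jg_{jp}]=(Gv)_p/N$ and $\E[g_{kl}g_{kp}g_{lp}]=|\Sigma x_p|^2\lesssim1/d$. Therefore
\[
\bigl|\E[\kappa v_jg_{kl}\,T_v(\tau)]\bigr|
=\frac\kappa N\Bigl|\sum_pv_p(Gv)_p|\Sigma x_p|^2\Bigr|
\lesssim\frac{|v|\,|Gv|}{nd}\leq\delta|v|^2 .
\]
The same bound holds after permuting $j,k,l$. Lemma~\ref{lem:relations}~(ii) and Lemma~\ref{lem:moments}~(iii) now give
\begin{equation}\label{eq:correlation}
\bigl|\E[YT_v]-\|T_v\|_2^2\bigr|\lesssim(\delta+\sqrt\varepsilon)|v|^2 .
\end{equation}

Let $\mathcal U$ be the set of $\tau\in\mathcal T$ with $|Y|\leq1/(2q)$. Since $\|Y\|_2\lesssim|v|\leq\delta$, Markov's inequality shows that its complement $\mathcal U^c$ has probability $\lesssim\delta$. Lemma~\ref{lem:hyper} applies to $T_v$ with $r=3$, so
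\begin{equation}\label{eq:tail}
\bigl|\E[\one_{\mathcal U^c}YT_v]\bigr|\leq\|Y\|_2\,\|\one_{\mathcal U^c}T_v\|_2\lesssim\delta^{1/4}|v|^2 .
\end{equation}
Recall that $\|T_v\|_2\asymp|v|$. If $\delta$ and $\varepsilon$ are small enough, \eqref{eq:correlation} and \eqref{eq:tail} give $\E[\one_{\mathcal U}YT_v]\gtrsim|v|^2$. By Cauchy--Schwarz, $\|\one_{\mathcal U}Y\|_2\gtrsim|v|$. On $\mathcal U$ we have $|Y|=\dist(Y,\frac1q\Z)$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:stability}}\label{sec:stability}

Fix the constant $\delta$ of Lemma~\ref{lem:test}. Among the $n$-dimensional subspaces of $\R^N$, choose by compactness a subspace $L$ that minimizes
\[
\Psi(L)=\sum_{i=1}^N\min\bigl\{\dist(a_i,L)^2,\ \delta^2\bigr\}.
\]
The truncation lets us set aside the rows of $A$ that have large errors. Let $P$ be the orthogonal projection onto $L$, and put
\[
J=\{i\in[N]:\dist(a_i,L)\leq\delta\},\qquad U=A_JP,\qquad Z=A_J(I_N-P).
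\]
Thus $A_J=U+Z$. Every row of $Z$ is orthogonal to $L$ and has length at most $\delta$.

\begin{lemma}\label{lem:subspace}
The following assertions hold.
\begin{enumerate}
\item[(i)] We have $N-|J|\lesssim\varepsilon N$ and $U\T Z=0$. Moreover, $|f_J|\geq|f|/2$ for every $f$ in the column space of $X$.
\item[(ii)] If $v\perp L$, then $|Gv|\lesssim\sqrt\varepsilon\,\lambda|v|$.
\item[(iii)] For every $f$ in the column space of $U$ and every $J'\subseteq J$,
\begin{equation}\label{eq:spread-U}
|f_{J'}|\lesssim\Bigl(\bigl(|J'|/N\bigr)^{1/4}+\sqrt\varepsilon\Bigr)|f| .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The column space of $X$ has dimension $n$ and contains the rows of $G$. Comparing $L$ with this space gives
\begin{equation}\label{eq:Psi}
\fro Z^2+\delta^2(N-|J|)=\Psi(L)\leq\fro E^2\lesssim\varepsilon N .
\end{equation}
Hence $N-|J|\lesssim\varepsilon N$. Applying \eqref{eq:spread-X} to $[N]\setminus J$ gives $|f_J|\geq|f|/2$.

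Every $n$-dimensional subspace $L'$ satisfies
\[
\Psi(L)\leq\Psi(L')\leq\sum_{i\in J}\dist(a_i,L')^2+\delta^2(N-|J|).
\]
By the equality in \eqref{eq:Psi}, the subspace $L$ also minimizes $\sum_{i\in J}\dist(a_i,L')^2$. So $P$ maximizes $\tr(PA_J\T A_J)$ among the orthogonal projections of rank $n$. Differentiating along rotations of $P$ shows that $P$ commutes with $A_J\T A_J$. Hence $U\T Z=PA_J\T A_J(I_N-P)=0$.

(ii) If $v\perp L$, then $G_Jv=Zv-E_Jv$. The vector $Gv$ lies in the column space of $X$. By (i) and \eqref{eq:Psi},
\[
|Gv|\leq2|G_Jv|\leq2(\fro Z+\fro E)|v|\lesssim\sqrt{\varepsilon N}\,|v|\lesssim\sqrt\varepsilon\,\lambda|v| .
\]

(iii) By (ii), we have $\op{G-GP}\lesssim\sqrt\varepsilon\,\lambda$. The $n$th singular value of $G$ is at least $\lambda/2$, so that of $GP$ is at least $\lambda/4$. As $\dim L=n$, this means that $|Gv|\geq\lambda|v|/4$ for all $v\in L$.

Write $f=A_Jv=G_Jv+E_Jv$ with $v\in L$. By (i), $|G_Jv|\geq\lambda|v|/8$, while $|E_Jv|\lesssim\sqrt\varepsilon\,\lambda|v|$. Hence $|f|\gtrsim\lambda|v|$. On the other hand, \eqref{eq:spread-X} gives
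\[
|f_{J'}|\leq|(Gv)_{J'}|+|E_Jv|\lesssim\Bigl(\bigl(|J'|/N\bigr)^{1/4}+\sqrt\varepsilon\Bigr)\lambda|v| .
\]
This proves \eqref{eq:spread-U}.
\end{proof}

The next lemma is the passage from an approximate statement to an exact one.

\begin{lemma}\label{lem:exact}
We have $Z=0$. In particular, $A_J=U$ has rank at most $n$.
\end{lemma}
\begin{proof}
If $\varepsilon=0$, this follows from \eqref{eq:Psi}. Suppose that $\varepsilon>0$. Let $\mathcal T$ be the set of triples $\tau$ for which $Aw_\tau$ has at most $\sqrt\varepsilon\,N$ nonzero entries. By \eqref{eq:sparse} and Markov's inequality, $\Prob(\tau\notin\mathcal T)\lesssim\sqrt\varepsilon$.

Let $\tau\in\mathcal T$. Use $U\T Z=0$, and apply \eqref{eq:spread-U} to $f=Uw_\tau$ with $J'$ equal to the support of $A_Jw_\tau$. We obtain
\[
|Uw_\tau|^2=\ip{Uw_\tau}{A_Jw_\tau}
\lesssim\varepsilon^{1/8}\,|Uw_\tau|\,\bigl(|Uw_\tau|+|Zw_\tau|\bigr).
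\]
Since $\varepsilon$ is small, it follows that
\begin{equation}\label{eq:U-small}
|Uw_\tau|\lesssim\varepsilon^{1/8}|Zw_\tau|\qquad\text{for all }\tau\in\mathcal T .
\end{equation}

Let $z_p$, for $p\in J$, be the rows of $Z$. By \eqref{eq:integral}, we have $\ip{z_p}{w_\tau}+(Uw_\tau)_p\in\frac1q\Z$. Hence
\[
\dist\bigl(\ip{z_p}{w_\tau},\tfrac1q\Z\bigr)\leq|(Uw_\tau)_p| .
\]
Each $z_p$ has length at most $\delta$ and is orthogonal to $L$. By Lemma~\ref{lem:subspace}~(ii), the hypotheses of Lemma~\ref{lem:test} hold for $\mathcal T$ and $v=z_p$ when $\varepsilon$ is small. Sum the conclusion of that lemma over $p\in J$. Then apply \eqref{eq:U-small} and Lemma~\ref{lem:relations}~(ii). The result is
\[
\fro Z^2\lesssim\E\bigl[\one_{\mathcal T}|Uw_\tau|^2\bigr]
\lesssim\varepsilon^{1/4}\sum_{p\in J}\E\ip{z_p}{w_\tau}^2
\lesssim\varepsilon^{1/4}\fro Z^2 .
\]
The implied constants are absolute, so $Z=0$ when $\varepsilon$ is small enough.
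\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
We first construct the design. Let $A_{JJ}$ and $G_{JJ}=X_JX_J\T$ be the principal submatrices indexed by $J$. Lemma~\ref{lem:moments}~(i) and Lemma~\ref{lem:subspace}~(i) give
\begin{equation}\label{eq:XJ}
|X_Ja|^2\geq\lambda|a|^2/8\qquad\text{for all }a\in\R^n .
\end{equation}
So $G_{JJ}$ has $n$ eigenvalues that are at least $\lambda/8$. Since $\op E\lesssim\sqrt\varepsilon\,\lambda$, the matrix $A_{JJ}$ has at least $n$ positive eigenvalues. By Lemma~\ref{lem:exact}, it is positive semidefinite of rank exactly $n$, and it has the same column space as $A_J$.

Choose vectors $y_i\in\R^n$, for $i\in J$, with Gram matrix $A_{JJ}$. They span $\R^n$. Every column of $A_J$ has the form $(\ip{y_i}y)_{i\in J}$ for a unique $y\in\R^n$. This defines vectors $y_p$ for the remaining indices $p$, such that
\begin{equation}\label{eq:Y}
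A_{ip}=\ip{y_i}{y_p}\qquad\text{for all }i\in J\text{ and }p\in[N].
\end{equation}
Put $F'=\sum_{p=1}^Ny_p^{\otimes4}-\kappa\Omega$. By \eqref{eq:w} and \eqref{eq:Y},
\[
F'(y_i,y_j,y_k,y_l)=\ip{a_i}{w_\tau}\qquad\text{for all }i,j,k,l\in J .
\]
By \eqref{eq:sparse}, this value is nonzero for $\lesssim\varepsilon N^4$ quadruples in $J^4$.

We claim that $F'=0$. For $a\neq0$, the vector $(\ip{y_i}a)_{i\in J}$ is a nonzero element of the column space of $U$. Applying \eqref{eq:spread-U} to its support shows that it has at least $c_1N$ nonzero entries, for an absolute constant $c_1>0$. Consequently, if $T$ is a nonzero $r$-linear form, then $T(y_i,\cdot,\ldots,\cdot)$ is nonzero for at least $c_1N$ indices $i\in J$. By induction on $r$, the form $T$ is nonzero at $(y_{i_1},\ldots,y_{i_r})$ for at least $(c_1N)^r$ tuples in $J^r$. If $F'\neq0$, this gives $c_1^4\lesssim\varepsilon$, which is false for small $\varepsilon$. Hence $F'=0$. By Lemma~\ref{lem:tensor}~(ii), the vectors $\pm y_p/\sqrt d$ form a tight spherical $5$-design.

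It remains to compare this design with the given vectors. Let $Y$ be the matrix with rows $y_p\T$. Lemma~\ref{lem:moments} also applies to the exactly equiangular vectors $y_p/\sqrt d$. Since $N-|J|\lesssim\varepsilon N$, inequality \eqref{eq:XJ} therefore holds for $Y_J$ as well. Put $\theta=\sqrt{\varepsilon N/\lambda}$, so that $\theta\lesssim\sqrt\lambda$. By \eqref{eq:Y},
\begin{equation}\label{eq:close}
\fro{X_JX\T-Y_JY\T}=\fro{E_J}\lesssim\theta\sqrt\lambda .
\end{equation}
The left inverse $X_J^+=(X_J\T X_J)^{-1}X_J\T$ has operator norm $\lesssim\lambda^{-1/2}$. Put $B=X_J^+Y_J$. Multiplying the matrix in \eqref{eq:close} by $X_J^+$ gives $\fro{X-YB\T}\lesssim\theta$. Both $X$ and $YB\T$ have operator norm $\lesssim\sqrt\lambda$. We may therefore replace $X$ by $YB\T$ in \eqref{eq:close}, and obtain
\[
\fro{Y_J(B\T B-I_n)Y\T}\lesssim\theta\sqrt\lambda,
\qquad\text{and hence}\qquad
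\fro{B\T B-I_n}\lesssim\theta/\sqrt\lambda .
\]
The polar decomposition gives an orthogonal matrix $O$ with $\fro{B-O}\leq\fro{B\T B-I_n}$. Thus $\fro{X-YO\T}\lesssim\theta$. The vectors $u_p'=Oy_p/\sqrt d$ satisfy
\[
\sum_p|u_p-u_p'|^2\lesssim\frac{\theta^2}d=\frac{\varepsilon n}{d^2}\leq\varepsilon .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

An approximate design need not be antipodal or equally weighted. The next lemma nevertheless extracts a nearly equiangular system from it. It uses the polynomial from the proof of the Delsarte--Goethals--Seidel bound \cite{DGS} and keeps track of the error, in the spirit of \cite{Dillon}.

\begin{lemma}\label{lem:extract}
Let $D\subset\mathbb S^{n-1}$ have at most $2N$ points, and let $\omega$ be nonnegative weights of sum $2N$. If $e=\err(D,\omega)\leq1/100$, then there are $u_1,\ldots,u_N\in D$ with $\varepsilon(u_1,\ldots,u_N)\leq40e$.
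\end{lemma}
\begin{proof}
Add points of weight $0$, if necessary, so that $|D|=2N$. Put $\alpha=1/(n+2)$ and
\[
h(t)=(1+t)(t^2-\alpha)^2=t^5+t^4-2\alpha(t^3+t^2)+\alpha^2(t+1).
\]
Let $\gamma_r=\int\ip yz^r\,d\sigma(z)$, which is the same for all unit vectors $y$. Thus $\gamma_0=1$, $\gamma_2=1/n$, $\gamma_4=3/(n(n+2))$, and $\gamma_r=0$ for odd $r$. Expanding \eqref{eq:moments} gives
\[
\sum_{y,z\in D}\omega_y\omega_z\ip yz^r=\fro{M_r}^2+4N^2\gamma_r .
\]
We have $M_0=0$. Since $M_1$ is a contraction of $M_3$, we also have $\alpha^2\fro{M_1}^2\leq\alpha^2n\fro{M_3}^2\leq2\alpha\fro{M_3}^2$. Therefore
\[
\sum_{y,z\in D}\omega_y\omega_z\,h(\ip yz)\leq e+4N^2(\gamma_4-2\alpha\gamma_2+\alpha^2)=e+4N(1-\alpha)^2 .
\]
The terms with $y=z$ have sum $2(1-\alpha)^2\bigl(2N+\sum_z(\omega_z-1)^2\bigr)$. Hence
\[
2(1-\alpha)^2\sum_z(\omega_z-1)^2+\sum_{y\neq z}\omega_y\omega_z\,h(\ip yz)\leq e .
\]
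All terms on the left are nonnegative, and $\alpha\leq1/8$. So every weight is at least $1/2$. In particular no points were added, and
\begin{equation}\label{eq:h}
\sum_{y\neq z}h(\ip yz)\leq4e\leq0.04 .
\end{equation}

Join two points of $D$ if their inner product is less than $-0.9$. If $z$ had two neighbors $y$ and $y'$, then $|y-y'|\leq|y+z|+|y'+z|<2\sqrt{0.2}$. This gives $\ip y{y'}>0.6$ and $h(\ip y{y'})>0.08$, contrary to \eqref{eq:h}. So the graph has maximum degree at most $1$, and it has $N$ pairwise nonadjacent vertices $u_1,\ldots,u_N$. They satisfy $1+\ip{u_i}{u_j}\geq0.1$. Now \eqref{eq:h} gives $\varepsilon(u_1,\ldots,u_N)\leq40e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If $m$ satisfies (A) or (B), then $n\geq79$, and there is no tight spherical $5$-design in $\R^n$ by \cite[Theorems~1.1 and~1.2]{Xu}. It therefore suffices to treat the general case. Put $c=\min\{c_0/40,1/100\}$.

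By Theorem~\ref{thm:stability}, all unit vectors $u_1,\ldots,u_N$ satisfy $\varepsilon(u_1,\ldots,u_N)>c_0$. This proves (ii). If $\err(D,\omega)<c$, then Lemma~\ref{lem:extract} gives unit vectors with $\varepsilon\leq c_0$, which is impossible. This proves (i).

For (iii), put $\zeta_{ij}=\ip{u_i}{u_j}^2-1/(n+2)$ for $i\neq j$, and let $\zeta=\max_{i\ne j}\zeta_{ij}$. We may assume that $\zeta\leq1/(n+2)$, so that $|\zeta_{ij}|\leq1/(n+2)$. The Gram matrix of the $u_i$ has trace $N$ and rank at most $n$, so $\sum_{i,j}\ip{u_i}{u_j}^2\geq N^2/n$. This is equivalent to $\sum_{i\neq j}\zeta_{ij}\geq0$. Hence $\zeta\geq0$ and $\sum_{i\neq j}|\zeta_{ij}|\leq2N^2\zeta$. By (ii),
\[
c\leq\sum_{i\neq j}\zeta_{ij}^2\leq\frac{2N^2\zeta}{n+2}\leq n^3\zeta .\qedhere
\]
\end{proof}

\end{document}
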